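\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Hw}{\mathcal H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title[Cohomology of exceptional Lie superalgebras]
{Cohomology of the exceptional Lie superalgebras $E(3,6)$, $E(3,8)$, $E(4,4)$ and $E(5,10)$.}
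\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand--Fuks cohomology of the exceptional Lie superalgebras $E(3,6)$, $E(3,8)$ and $E(4,4)$ is computed in all degrees. The cohomology of $E(5,10)$ is computed in all non-positive levels, and in positive levels it is related to that of Hamiltonian vector fields on the plane.
\end{abstract}
\maketitle

\section{Introduction.}

In \cite{KR} Kac and Rudakov constructed complexes of generalized Verma modules over $E(3,8)$ and $E(5,10)$. They found that the degenerate modules over $E(3,8)$ and $E(3,6)$ are arranged almost identically, although only $E(3,6)$ has the features needed in particle physics. They traced this difference to the embedding of $E(3,6)$ in $E(5,10)$. The classification of degenerate Verma modules over the exceptional algebras of \cite{K} has since been completed \cite{CCK1}--\cite{CCK3}.

The other classical problem about an algebra of vector fields is to find its continuous cohomology. In the present paper we solve it for $E(3,8)$, $E(3,6)$ and $E(4,4)$. The series $\sum_p \dim H^p(L)\,t^p$ are
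\begin{align*}
E(3,8):&\quad 1+t^3,\\
E(3,6):&\quad 1+2t^7+t^9+t^{10}+t^{11}+2t^{12}+t^{14}+t^{15},\\
E(4,4):&\quad 1+(t^9+t^{12}+t^{15}+t^{16})/(1-t^4).
\end{align*}
We also determine the relative cohomology rings (Theorems \ref{th:38}, \ref{th:36} and \ref{th:44}).

Thus cohomology separates $E(3,8)$ from $E(3,6)$ sharply. The former has the cohomology of a $3$-sphere. The latter has exactly two classes in degree $7$, and they correspond to the two anomaly polynomials of six-dimensional $(2,0)$ superconformal theories. The cohomology of $E(4,4)$ is infinite-dimensional although its gradation is inner, which cannot happen for a Lie algebra.

The gradation of $E(5,10)$ is outer, so its cohomology has a second grading, which we call the level. We compute all non-positive levels. In each positive level we express the relative cohomology, above an explicit degree, through the cohomology of Hamiltonian vector fields on the plane (Theorem \ref{th:510}). We do not determine the remaining degrees of the positive levels. The algebra $E(1,6)$ is not considered here.

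The cohomology of $W_n$ was found in \cite{GF}, and that of $W(m|n)$ in \cite{FL}, \cite{AF}, \cite{P}. For our four algebras we know of no earlier result beyond low degrees; a $3$-cocycle of $E(5,10)$ was found in \cite{RSW}. Our method is to invert the odd coordinates of negative degree one at a time. This reduces the problem to the algebra $\Ker\ad Q/\im\ad Q$ of an odd element $Q$ of square zero. For finite-dimensional superalgebras the use of such elements is due to Gruson \cite{Gr} and Duflo--Serganova \cite{DS}, and our map $\rho$ resembles the restriction to a detecting subalgebra in \cite{BKN}. The splitting argument in Theorem \ref{th:loc} is modelled on \cite{AB}. The appearance of Hamiltonian and Virasoro algebras after such a twist is known in physics \cite{BRR}, \cite{C}, \cite{RSW}, \cite{HRSW}.

\section{Localization of the cochain complex.}
\label{sec:loc}

Let $L=\prod_{j\ge -h}\fg_j$ be a $\ZZ$-graded Lie superalgebra over $\CC$ with $\dim\fg_j<\infty$, and let $L_-=\oplus_{j<0}\fg_j$. We assume that the even part $\fa$ of $\fg_0$ is the Lie algebra of a connected reductive group $G$, and that the adjoint action of $\fa$ integrates to $G$. Let $T$ be a maximal torus, $\ft$ its Lie algebra and $W$ the Weyl group. Put $R=\CC[\ft]^W$, where linear functions have degree $2$.

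A \emph{weight} is a character of $T\times\CC^*$, where $\CC^*$ defines the gradation. Its second component is its \emph{level}. We denote a weight and the corresponding linear function on $\ft$ by the same letter.

Choose a basis $\{e_a\}$ of $L$ consisting of even and odd weight vectors. The complex $A=C(L)$ of continuous cochains is the free supercommutative algebra on the coordinates $x^a$. We give $x^a$ degree $1$, the weight of $e_a$, and the parity opposite to that of $e_a$. In terms of $X=\sum x^ae_a$, the differential and the contractions are the odd derivations given by
\[
dX=-\tfrac12[X,X],\qquad \iota_hX=h\quad(h\in\fa).
\]
A subscript $w$ on a cohomology space denotes its part of level $w$. If the gradation is defined by an element of $\ft$, only $w=0$ occurs.

Let $M$ be a differential $A$-module with compatible weights and contractions by $\ft$. We denote by $H_T(M)$ the cohomology of the Cartan complex
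\[
M_T=M^T\otimes\CC[\ft],\qquad D=d+\iota_u,
\]
where $u\in\CC[\ft]\otimes\ft$ is the identity map of $\ft$.

Suppose that the action and the contractions extend to $G$ and $\fa$, and that each level of $M$ is bounded below in degree. Let $H(M,\fa)$ be the cohomology of the $\fa$-basic subcomplex; for $M=A$ this is $H(L,\fa)$. Then
\begin{equation}\label{eq:W}
H(M,\fa)=H_T(M)^W,\qquad H_T(M)=\CC[\ft]\otimes_RH(M,\fa).
\end{equation}
These are standard facts \cite[Ch.~4--6]{GS}. Indeed, the projection $L\to\fa$ is a connection, so $H(M,\fa)$ is computed by the Cartan complex $M_G$ of $G$. The map $\CC[\ft]\otimes_RM_G\to M_T$ is a quasi-isomorphism, since for the filtration by polynomial degree both first pages are $\CC[\ft]\otimes H(M)$.

\begin{Lemma}\label{lem:tor}
Suppose that $H=H(L,\fa)_w$ lies in degrees of one parity. Suppose also that either $\Tor^R_p(H,\CC)=0$ for $p\ge3$, or $H$ is cyclic and $\Tor^R_p(H,\CC)=0$ for $p\ge4$. Then $H(L)_w\simeq\Tor^R(H,\CC)$, where an element of $\Tor_p$ of internal degree $n$ has degree $n-p$.
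\end{Lemma}

\begin{proof}
The Koszul complex of the free $\CC[\ft]$-module $A_T$ is quasi-isomorphic to $A^T$, hence to $A$. By \eqref{eq:W} we get a spectral sequence from $\Tor^R(H,\CC)$ to $H(L)_w$. Its differentials lower $p$ by at least $2$, and by parity they lower it by an odd number. The only candidate is $\Tor_3\to\Tor_0$. In the cyclic case it vanishes because $\Tor_0$ sits in the lowest degree.
\end{proof}

We call a coordinate $\gamma$ \emph{admissible} if the corresponding basis vector is odd and spans a weight space of $L_{\bar1}$. Such a $\gamma$ is a commuting variable. For a finite set $S$ of admissible coordinates, let $A_S$ be the differential $A$-module obtained from $A$ by replacing each factor $\CC[\gamma]$, $\gamma\in S$, by $\CC[\gamma^{\pm1}]/\CC[\gamma]$, and raising all degrees by $|S|$. For an admissible $\gamma\notin S$ there is an exact sequence
\begin{equation}\label{eq:step}
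\cdots\to H^p_T(A_{S\cup\{\gamma\}})\to H^p_T(A_S)\to H^p_T(A_S[\gamma^{-1}])\to H^{p+1}_T(A_{S\cup\{\gamma\}})\to\cdots
\end{equation}
We say that $M$ is \emph{of finite type} if each of its weight spaces is bounded below in degree and is finite-dimensional in each degree.

\begin{Lemma}\label{lem:fin}
(a) If $\gamma$ acts invertibly on $M$, then its weight $\alpha$ annihilates $H_T(M)$.

(b) Let $r>0$, and suppose that the coordinates of all odd vectors of degree $\le-r$ are admissible. Let $\gamma_1,\dots,\gamma_n$ be those of degree $-r$, ordered so that their weights satisfy $\alpha_1(z)<\dots<\alpha_n(z)$ for some real $z\in\ft$. Let $S$ consist of $\gamma_1,\dots,\gamma_{k-1}$ and those of degree $<-r$. Then $A_S[\gamma_k^{-1}]$ is of finite type.
\end{Lemma}

\begin{proof}
(a) We have $D(d\gamma/\gamma)=-\alpha$.

(b) Take a monomial of degree $p$ and level $w$. Up to a constant, $rp+w$ is the sum over all coordinates of the exponent multiplied by $r+j$, where $j$ is the level of the coordinate. The $\gamma_i$ contribute $0$. Every other commuting variable that occurs contributes a positive amount, and so do all but finitely many of the anticommuting ones. Hence $p$ is bounded below for fixed $w$, and for fixed $p,w$ there are finitely many possibilities for the factor not involving the $\gamma_i$. Once that factor is fixed, the degree and the weight determine $\sum_i m_i(\alpha_i-\alpha_k)(z)$, where $m_i$ is the exponent of $\gamma_i$. All terms of this sum are non-negative, so the $m_i$ are bounded.
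\end{proof}

For an odd $Q$ with $[Q,Q]=0$ we put $L_Q=\Ker\ad Q/\im\ad Q$.

\begin{Proposition}\label{prop:ss}
Let $\gamma\notin S$ be the admissible coordinate of a vector $Q$ with $[Q,Q]=0$, and let $M=A_S[\gamma^{-1}]$ be of finite type. There is a spectral sequence converging to $H_T(M)$ with
\[
E_1=\big(\tau\,\CC[\gamma^{\pm1}]\otimes F\big)^T\otimes\CC[\ft].
\]
Here $F$ is the space obtained from $H(L/\CC Q,\ad Q)$ in the same way as $A_S$ is obtained from $L$. The element $\tau$ has weight $0$ and degree $2\ell$, where $\ell$ is the number of coordinates in $S$ whose vectors lie in $[Q,L]$.
\end{Proposition}

\begin{proof}
Since $[Q,Q]=0$, we have $D=D_1+D_0+D_{-1}$, where $D_i$ changes the exponent of $\gamma$ by $i$. Moreover $D_1=\gamma\delta$, where $\delta$ is, up to sign, the derivation dual to $\ad Q$ on $L/\CC Q$. Filter $M_T$ by the degree minus the exponent of $\gamma$. This filtration is finite in each degree and level, and $E_1$ is the cohomology of $D_1$.

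Split $L/\CC Q$ into a copy of its cohomology and two-dimensional acyclic complexes, all spanned by weight vectors. By admissibility, the vectors corresponding to $S$ are among the new basis vectors, up to scalars. Each two-dimensional summand gives a commuting coordinate $\gamma'$ and an anticommuting coordinate $\theta$. On these, $\delta$ is a non-zero multiple of $\theta\,\partial/\partial\gamma'$ if the odd vector is a coboundary, and of $\gamma'\,\partial/\partial\theta$ otherwise.

If $\gamma'\notin S$, the cohomology of this tensor factor is spanned by $1$. If $\gamma'\in S$, it is spanned by $\theta/\gamma'$. In the first case $\gamma\theta/\gamma'$ has weight $0$ and, counting the shift, degree $2$. In the second case $\theta/(\gamma\gamma')$ has weight $0$ and degree $0$. Let $\tau$ be the product of these elements and apply the K\"unneth formula.
\end{proof}

Now let $N$ be the lowest non-zero graded component of $L_{\bar1}$, and let $Q\in N$ be a vector of weight $\alpha$ with coordinate $\gamma$. Put $\ft_Q=\Ker\alpha\subset\ft$, and let $W_Q\subset W$ be the stabilizer of $\alpha$. We impose the following conditions.
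\begin{enumerate}
\item[(A)] $N\subset L_-$, the weights of $N$ have multiplicity one and form one $W$-orbit, $\ft_Q\ne\ft$, and $[Q,Q]=0$.
\item[(B)] There is a closed $T\times\CC^*$-stable subalgebra $\fl\subset L_{\bar0}$ which commutes with $Q$ and maps isomorphically onto $L_Q$. Its zero weight space is $\ft_\fl=\fl\cap\ft$, and $\alpha$ is not in the span of its weights.
\item[(C)] There are a decomposition $\ft_Q=\ft_\fl\oplus\ft'$ and a linear map $s$ from $\ft'$ to the odd vectors of weight $-\alpha$ such that
\[
[Q,s(h)]=h,\qquad [s(h),s(h')]=0,\qquad [s(h),\fl]=0 .
\]
No weight of $N$ other than $\alpha$ vanishes on $\ft'$.
\end{enumerate}
Let $u'$ be the $\ft'$-component of $u$. Define
\[
B=\CC[\gamma^{\pm1}]\otimes C(\fl)\otimes\CC[\ft_Q],\quad D\gamma=0,\quad DX_\fl=-\tfrac12[X_\fl,X_\fl]+u-u',
\]
and put $\Hw=H(B^T)$. Thus $\Hw$ is the tensor product of $\CC[\ft']$ with a regraded direct summand of the $\ft_\fl$-equivariant cohomology of $\fl$. In particular, a linear function which is non-zero on $\ft'$ acts injectively on $\Hw$. Consider the substitution
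\begin{equation}\label{eq:rho}
X\mapsto\gamma Q+X_\fl+\gamma^{-1}s(u'),
\end{equation}
combined with the restriction $\CC[\ft]\to\CC[\ft_Q]$. It preserves degrees and weights.

\begin{Proposition}\label{prop:thom}
Assume (A)--(C).

(a) The substitution \eqref{eq:rho} induces an isomorphism $H_T(A[\gamma^{-1}])\simeq\Hw$.

(b) If $A_S[\gamma^{-1}]$ is of finite type, then the $\CC[\ft]$-module $H_T(A_S[\gamma^{-1}])$ is isomorphic to $\Hw$ with degrees raised by $2\ell$.
\end{Proposition}

\begin{proof}
(a) By (A) we may order the coordinates of $N$ so that $\gamma$ comes first. Hence $A[\gamma^{-1}]$ is of finite type. Choose $y\in\ft$ with $\alpha(y)=1$, and consider the subalgebra $\fp=\CC Q+\CC y+\fl$, with $X_\fp=\gamma Q+\theta y+X_\fl$. Let
\[
B'=C(\fp)[\gamma^{-1}]\otimes\CC[\ft],\qquad DX_\fp=-\tfrac12[X_\fp,X_\fp]+u-u',
\]
where $u'$ refers to the decomposition $\ft=\CC y\oplus\ft_\fl\oplus\ft'$. Then $D\gamma=-\theta\gamma$ and $D\theta=\alpha$. By (C) and $[y,s(h)]=-s(h)$, the element $X'=X_\fp+\gamma^{-1}s(u')$ satisfies
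\[
DX'=-\tfrac12[X_\fp,X_\fp]+u-u'+\theta\gamma^{-1}s(u')=-\tfrac12[X',X']+u .
\]
So $X\mapsto X'$ is a chain map $A[\gamma^{-1}]_T\to B'^T$. It respects the filtration of Proposition \ref{prop:ss}, and its leading term is the restriction to $\fp$. By (B), $\fp/\CC Q$ maps isomorphically onto $H(L/\CC Q,\ad Q)$. Hence our map identifies $E_1$ with $B'^T$ and is a quasi-isomorphism.

The terms of $D$ which contain the factor $\theta$ add up to $\theta$ times the action of $y$, so they vanish on $T$-invariants. Therefore $B'^T$ is the tensor product of $B^T$ and the Koszul complex $\Lambda[\theta]\otimes\CC[\alpha]$. Putting $\theta=\alpha=0$ proves (a).

(b) The first page is the free differential module $\tau B'^T$. By (B), elements of $B'$ of weight $0$ do not involve $\gamma$, and those of degree $1$ are the linear forms on $\CC y+\ft_\fl$. The operator $D$ is injective on them, because of the term $\iota_{u-u'}$. Now $D_0\tau=\lambda\tau$ for such a form $\lambda$, and $D_0^2\tau=0$ gives $D\lambda=0$. Hence $\lambda=0$ and $E_2=\tau\Hw$. This space has no element of level $0$ and degree $2\ell+1$, so $\tau$ lifts to a cocycle. Multiplication by this cocycle is a filtered map $A[\gamma^{-1}]_T\to A_S[\gamma^{-1}]_T$ which is bijective on $E_1$.
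\end{proof}

Write $P(\cdot)$ for the Poincar\'e series in a fixed level. Let $P_W$ and $P_{W_Q}$ be the Poincar\'e polynomials of the coinvariant algebras of $W$ and $W_Q$. Our last condition is:
\begin{enumerate}
\item[(D)] The stabilizer of $Q$ in the normalizer of $T$ preserves $\fl$ and $s(\ft')$. For the resulting action of $W_Q$ one has $P(\Hw)=P_{W_Q}\cdot P(\Hw^{W_Q})$.
\end{enumerate}
Let $A_N$ denote $A_S$ for the set $S$ of all coordinates of $N$. It is the local cohomology of the $\CC[N]$-module $A$ at the origin, so \eqref{eq:W} applies to it.

\begin{Theorem}\label{th:loc}
Under conditions (A)--(D) there is an exact sequence of $R$-modules, preserving levels,
\[
\cdots\to H^p(A_N,\fa)\to H^p(L,\fa)\overset{\rho}{\to}(\Hw^p)^{W_Q}\to H^{p+1}(A_N,\fa)\to\cdots,
\]
where $\rho$ is the ring homomorphism defined by \eqref{eq:rho}.
\end{Theorem}

\begin{proof}
Order the coordinates $\gamma_1,\dots,\gamma_n$ of $N$ as in Lemma \ref{lem:fin}, and let $Q_1,\dots,Q_n$ be the corresponding vectors. They are conjugate to $Q$, so Proposition \ref{prop:thom} applies to each of them. Let $\check C_k$ be the total complex of the \v Cech complex
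\[
\bigoplus_{i\le k}A[\gamma_i^{-1}]\to\bigoplus_{i<j\le k}A[(\gamma_i\gamma_j)^{-1}]\to\cdots .
\]
Since the $\gamma_i$ are polynomial variables, there is an exact sequence
\begin{equation}\label{eq:cech}
\cdots\to H^p_T(A_N)\to H^p_T(A)\to H^p_T(\check C_n)\to H^{p+1}_T(A_N)\to\cdots .
\end{equation}
It is $W$-equivariant, because the normalizer of $T$ permutes the lines $\CC\gamma_i$. We have to show that the projection to $A[\gamma^{-1}]$ identifies $H_T(\check C_n)^W$ with $\Hw^{W_Q}$.

The kernel of the surjection $\check C_k\to\check C_{k-1}$ is
\[
K_k=\Big(A[\gamma_k^{-1}]\to\bigoplus_{i<k}A[(\gamma_i\gamma_k)^{-1}]\to\cdots\Big),
\]
which is quasi-isomorphic to $A_{\{\gamma_1,\dots,\gamma_{k-1}\}}[\gamma_k^{-1}]$. By Proposition \ref{prop:thom}(b) and (C), $P(H_T(K_k))=t^{2\ell_k}P(\Hw)$, and every $\alpha_i$ with $i\neq k$ acts injectively on $H_T(K_k)$. On the other hand, by Lemma \ref{lem:fin}(a) the kernel of $H_T(K_k)\to H_T(A[\gamma_k^{-1}])$ is annihilated by a product of such weights. So this map is injective. As it factors through $H_T(\check C_k)$, the sequence
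\[
0\to H_T(K_k)\to H_T(\check C_k)\to H_T(\check C_{k-1})\to0
\]
is exact. By induction, $H_T(\check C_n)$ embeds in $\oplus_kH_T(A[\gamma_k^{-1}])$ and has Poincar\'e series $P(\Hw)\sum_kt^{2\ell_k}$. Taking invariants, we see that $H_T(\check C_n)^W$ embeds in $\Hw^{W_Q}$.

It remains to compare dimensions. The $G$-orbit of the line $\CC Q$ is a flag variety. Its $T$-fixed points are the lines $\CC Q_k$, with tangent spaces $[\fa,Q_k]/\CC Q_k$, and $\ell_k$ is the number of tangent weights $\alpha_i-\alpha_k$ which are negative on $z$. The Bruhat decomposition gives $\sum_kt^{2\ell_k}=P_W/P_{W_Q}$. By \eqref{eq:W}, \eqref{eq:cech} and the five lemma, $H_T(\check C_n)=\CC[\ft]\otimes_RH_T(\check C_n)^W$. Hence, by (D),
\[
P\big(H_T(\check C_n)^W\big)=P(\Hw)/P_{W_Q}=P(\Hw^{W_Q}).\qedhere
\]
\end{proof}

The theorem is useful because the levels of $A_N$, unlike those of $A$, are often bounded below.

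\begin{Lemma}\label{lem:ber}
Let $S$ consist of the coordinates of all odd vectors of $L_-$, assumed admissible. Put $w_0=\sum_{j<0}j\sdim\fg_j$ and $m=\dim(L_-)_{\bar0}$.

(a) All levels of $A_S$ are at least $w_0$.

(b) Suppose that $N=(L_-)_{\bar1}$, that $w_0=0$, and that the center of $\fa$ is zero or is spanned by the grading element. Then $H^p(A_N,\fa)_0\simeq H^{p-m}(\fg_0,\fa)$ as $R$-modules.
\end{Lemma}

\begin{proof}
Let $\beta$ be the product of the coordinates of $(L_-)_{\bar0}$ and of the inverses of the elements of $S$. It has degree $m$ and level $w_0$. This is the lowest level, and its component is $C(\fg_0)\beta$. This proves (a).

In case (b) the line $\CC\beta$ is a trivial $\fa$-module. By degree and parity, $d\beta=\lambda\beta$ with $\lambda\in\fa^*$, and Cartan's formula gives $\lambda=0$. Since all coordinates of $L_-$ annihilate $\beta$, the differential of $C(\fg_0)\beta$ is that of $C(\fg_0)$.
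\end{proof}

\section{The four Lie superalgebras and their odd elements.}
\label{sec:alg}

We denote by $W_n$ the formal vector fields in $x_1,\dots,x_n$, by $S_n$ those of divergence zero, by $\Omega^k$ the $k$-forms and by $\Omega^k_{c\ell}$ the closed ones. The components of a vector field $\xi$ are $\xi_i$. For an $(n-1)$-form $\sigma$, let $v(\sigma)$ be the vector field whose contraction with $dx_1\wedge\dots\wedge dx_n$ is $\sigma$. Diagonal vector fields are written $\sum a_ix_i\partial_i$, so that the $a_i$ are functions on $\ft$.

Let $\Ham=S_2$. We give the field with Hamiltonian of degree $k$ level $k-2$. We shall use two classical results. By \cite{GF},
\begin{equation}\label{eq:GF}
H(W_1,g\ell_1)=\CC[\varepsilon]/(\varepsilon^2),
\end{equation}
where $\varepsilon$ is the characteristic class of degree $2$. By \cite{GKF} (see \cite[Theorem 1]{KM}),
\begin{equation}\label{eq:GKF}
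H(\Ham,s\ell_2)_{\le0}=\CC[\omega,p_1]/(\omega^2,\omega p_1,p_1^2).
\end{equation}
Here $\omega$ has degree $2$ and level $-2$, and $p_1$ is the characteristic class of degree $4$ and level $0$.

\medskip
We begin with $E(5,10)=S_5+\Omega^2_{c\ell}$. Vector fields act on forms by the Lie derivative, and $[\sigma,\sigma']=v(\sigma\wedge\sigma')$. The gradation is given by $\deg x_i=2$ and $\deg(dx_i\wedge dx_j)=-1$. Thus $\fa=\fg_0=s\ell_5$, $\dim\fg_{-1}=10$ and $\dim\fg_{-2}=5$.

Consider a second gradation, in which $x_1,x_2,x_3$ have degree $0$, $x_4,x_5$ have degree $1$, and the degree of a $2$-form is its homogeneity degree minus $1$. The degree zero part is the copy of $E(3,6)$ described in \cite[\S3]{KR}. In it $\fa=\fg_0=s(g\ell_3\oplus g\ell_2)$, $\dim\fg_{-1}=6$, $\dim\fg_{-2}=3$, and the first gradation is inner. The two algebras have the same $\ft$.

For both of them $N=\fg_{-1}$, and we take
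\begin{gather*}
Q=dx_1\wedge dx_4,\qquad \ft'=\{h\in\ft\mid a_1=a_4=0\},\\
s(h)=\iota_h(dx_2\wedge dx_3\wedge dx_5).
\end{gather*}
For $E(5,10)$ let $\fl\simeq\Ham$ consist of the divergence zero fields in $x_1,x_4$. For $E(3,6)$ let $\fl\simeq W_1$ be its intersection with $E(3,6)$, which consists of the fields $f(x_1)\partial_1-f'(x_1)x_4\partial_4$. Put $\varepsilon=a_1|_{\ft_Q}$, and let $b_2,b_3$ be the elementary symmetric functions of $a_2,a_3,a_5$ on $\ft_Q$.

\begin{Proposition}\label{prop:510}
These data satisfy (A)--(D). For $E(3,6)$ we have $\Hw=\CC[\ft_Q]/(\varepsilon^2)$, and $W_Q$ permutes $a_2,a_3$. For $E(5,10)$ the levels of $\Hw$ are multiples of $5$, $\Hw_0=\CC[\ft_Q]/(\varepsilon^4)$, and
\[
\Hw^{W_Q}_{5k}=\gamma^{-k}\,H(\Ham,s\ell_2)_{2k}\otimes\CC[b_2,b_3].
\]
\end{Proposition}

\begin{proof}
We compute $L_Q$ for $E(5,10)$. The answer for $E(3,6)$ is its degree zero part. Call the directions $x_2,x_3,x_5$ vertical.

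A field $\xi$ commutes with $Q$ if and only if $\xi_1dx_4-\xi_4dx_1$ is closed. This means that $\xi$ is the sum of an element of $\fl$ and a vertical field of divergence zero. For a $1$-form $\lambda$, the field $[Q,d\lambda]$ is the vertical curl of $\lambda$. These curls are exactly the vertical fields of divergence zero. If the curl vanishes, then after subtracting an exact form $\lambda=\xi_1dx_4-\xi_4dx_1$. Choosing $\xi_2$ so that $\dv\xi=0$, we get $d\lambda=[\xi,Q]$. Thus $L_Q\simeq\fl$.

The weights of $\fl$ lie in the span of the weights of $x_1$ and $x_4$, which have level $2$, whereas $\alpha$ is $a_1+a_4$ with level $-1$. The rest of (A)--(C) is immediate from the formulas.

For $E(3,6)$, the $T$-invariant elements of $B$ do not involve $\gamma$, and we apply \eqref{eq:GF}. For $E(5,10)$, they are sums of terms $\gamma^{-k}c$, where $c$ is an $\ft_\fl$-invariant cochain of $\Ham$ of level $2k$. Such a term has level $k+4k$ in $E(5,10)$. The group $W_Q$ is the product of the Weyl group of $s\ell_2\subset\fl$ and that of the vertical $s\ell_3$, which commutes with $\fl$. Now \eqref{eq:W} for $\Ham$, together with \eqref{eq:GKF}, gives the formulas and (D).
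\end{proof}

Next, $E(4,4)=W_4+\Omega^1$ has the brackets \cite{K}
\[
[\xi,\lambda]=L_\xi\lambda-\tfrac12(\dv\xi)\lambda,\qquad[\lambda,\lambda']=v(d\lambda\wedge\lambda'+\lambda\wedge d\lambda').
\]
We grade it by the element $\sum x_i\partial_i$. Then $L_-=\fg_{-1}$ is spanned by the $\partial_i$ and the $dx_i$, we have $\fa=g\ell_4$, and the odd part of $\fg_0$ is spanned by the $x_idx_j$. Take $Q=dx_1$ and put $\varepsilon=a_1|_{\ft_Q}$. Let $\fl\simeq W_1$ consist of the fields
\[
f(x_1)\partial_1+\tfrac13f'(x_1)(x_2\partial_2+x_3\partial_3+x_4\partial_4).
\]

\begin{Proposition}\label{prop:44}
Conditions (A)--(D) hold for $E(4,4)$. We have $\Hw=\CC[\ft_Q]/(\varepsilon^2)$, and $W_Q$ permutes $a_2,a_3,a_4$.
\end{Proposition}

\begin{proof}
Call the directions $x_2,x_3,x_4$ vertical. We have $[\xi,Q]=d\xi_1-\frac12(\dv\xi)dx_1$. This vanishes exactly when $\xi$ is the sum of an element of $\fl$ and a vertical field of divergence zero. Up to sign, $[Q,\lambda]$ is the vertical curl of $\lambda$. If it vanishes, then $\lambda=dg+k\,dx_1$, which is $[\xi,Q]$ for any $\xi$ with $\xi_1=g$ and $\dv\xi=-2k$. So $L_Q\simeq\fl$.

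Let $\ft'$ be given by $a_1=a_2+a_3+a_4=0$, and consider the forms
\[
\lambda=x_2x_3x_4\sum_{i=2}^4m_i\,dx_i/x_i,\qquad m_2+m_3+m_4=0.
\]
The operator $\ad Q$ maps them bijectively onto $\ft'$; let $s$ be its inverse. Each $\lambda$ is a multiple of a closed form, so $\lambda\wedge d\lambda=0$. It has degree $3$ and its contraction with the vertical Euler field is zero, so it commutes with $\fl$. Finally $\alpha=a_1-\frac12\sum a_i$, while the weights of $\fl$ are multiples of $a_1$. The remaining assertions follow from this and \eqref{eq:GF}.
\end{proof}

For $E(3,8)$ we use the corrected description given in \cite[\S2]{CCK3}, which has one more even summand than that in \cite{KR}:
\[
E(3,8)_{\bar0}=W_3+\Omega^0\otimes s\ell_2+\Omega^2_{c\ell},\qquad E(3,8)_{\bar1}=(\Omega^0+\Omega^2)\otimes\CC^2 .
\]
Let $e,h,f$ be the standard basis of $s\ell_2$ and $z_\pm$ that of $\CC^2$, with $z_+\wedge z_-=1$, $z_+\cdot z_-=-h$ and $z_+\cdot z_+=2e$. We need the following brackets, where $\xi\in W_3$, $g,g'\in\Omega^0$, $a\in s\ell_2$, $\omega\in\Omega^2_{c\ell}$, $z,z'\in\CC^2$, $\sigma,\sigma'\in\Omega^2$ and $\eta=v(\sigma)$:
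\begin{align*}
[\xi,gz]&=\big(\xi(g)-\tfrac12g\dv\xi+\tfrac12\,d(\dv\xi)\wedge dg\big)z,\\
[g'a,gz]&=(g'g+dg'\wedge dg)\,a(z),\qquad[\omega,gz]=g\omega z,\\
[gz,g'z']&=(z\wedge z')\,v(dg\wedge dg'),\qquad[\sigma z,\sigma'z]=0,\\
[gz,\sigma z']&=(z\wedge z')\big(g\eta+dg\wedge d(\dv\eta)\big)-\tfrac12\big(g\dv\eta-\eta(g)\big)\,z\cdot z'.
\end{align*}
The gradation is defined by $2\sum x_i\partial_i$. We have $\fa=\fg_0=g\ell_3\oplus s\ell_2$ and
\[
N=\fg_{-3}=\langle z_\pm\rangle,\qquad\fg_{-2}=\langle\partial_i\rangle,\qquad\fg_{-1}=\langle x_iz_\pm\rangle .
\]

\begin{Proposition}\label{prop:38}
(a) For $Q=z_+$, conditions (A)--(D) hold with $\fl=0$. We have $\Hw=\CC[\ft_Q]$, and $W_Q$ permutes $a_1,a_2,a_3$.

(b) For $Q=x_1z_+$, the classes of $z_-$ and $x_2\partial_2+\frac12h$ form a basis of $L_Q$.
\end{Proposition}

\begin{proof}
(a) The complex $(L,\ad Q)$ is the direct sum of the sequences
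\[
\Omega^0f\to\Omega^0z_-,\qquad\Omega^2z_-\to W_3+\Omega^0h\to\Omega^0z_+,\qquad\Omega^2_{c\ell}\to\Omega^2z_+\to\Omega^0e .
\]
The first is an isomorphism, and the third is exact by the Poincar\'e lemma. In the second, $\sigma z_-\mapsto\eta+\frac12(\dv\eta)h$ and $\xi+gh\mapsto\pm(g-\frac12\dv\xi)z_+$, so it is exact as well. Take $\ft'=\ft_Q$, and for diagonal $\eta$ put $s(\eta+\frac12(\dv\eta)h)=\sigma z_-$.

(b) Up to signs, the non-zero maps of the complex are
\begin{align*}
gf&\mapsto(x_1g+dg\wedge dx_1)z_-,\\
(g+\sigma)z_-&\mapsto v(dx_1\wedge dg)+x_1\eta+\tfrac12(x_1\dv\eta-\eta_1)h+dx_1\wedge d(\dv\eta),\\
\xi+gh+\omega&\mapsto\big(\xi_1+x_1(k-\dv\xi)+dk\wedge dx_1+x_1\omega\big)z_+,\\
(g+\sigma)z_+&\mapsto(\eta_1-x_1\dv\eta)e,
\end{align*}
where $k=g+\frac12\dv\xi$. The first map is injective and the last is surjective. We claim that
\begin{equation}\label{eq:star}
\eta_1=x_1\dv\eta\quad\Longrightarrow\quad\eta=v(dx_1\wedge dg)+x_1\zeta\ \text{ with }\dv\zeta=0 .
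\end{equation}
Indeed, on the plane $x_1=0$ we have $\eta_1=0$ and $\partial_2\eta_2+\partial_3\eta_3=0$. After subtracting a suitable $v(dx_1\wedge dg)$ we get $\eta=x_1\zeta$, and the equation becomes $x_1^2\dv\zeta=0$.

If $(g+\sigma)z_-$ is a cocycle, then $x_1$ divides $dx_1\wedge dg$, so $g\in\CC+x_1\Omega^0$. Modulo coboundaries $g$ is constant, and then $\sigma=0$. This leaves the class of $z_-$, which is non-zero.

If $\xi+gh+\omega$ is a cocycle, then $k\in\CC+x_1\Omega^0$ for the same reason. Coboundaries have $k=x_1\dv\eta$, and the cocycle $x_2\partial_2+\frac12h$ has $k=1$. A cocycle with $k=0$ has $\omega=0$ and $\xi_1=x_1\dv\xi$, so it is a coboundary by \eqref{eq:star}.

Finally, every $gz_+$ is the image of a field with $\xi_1=g$ and $\dv\xi=0$. By \eqref{eq:star}, a cocycle $\sigma z_+$ has $\sigma=dk\wedge dx_1+x_1\omega$ with $\omega$ closed, so it too is a coboundary.
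\end{proof}

\section{Cohomology of $E(3,8)$.}

Let $\alpha_\pm$ be the weights of $z_\pm$. Then $R$ is the polynomial ring on $\alpha_+\alpha_-$ and the elementary symmetric functions of $a_1,a_2,a_3$.

\begin{Theorem}\label{th:38}
(a) $H(E(3,8),\fg_0)=R/(\alpha_+\alpha_-)$.

(b) $H^p(E(3,8))$ is $\CC$ for $p=0,3$ and is zero otherwise.
\end{Theorem}

\begin{proof}
We show that $H_T(A_N)=0$. Starting from the two coordinates of $\fg_{-3}$, adjoin the six coordinates of $\fg_{-1}$ one at a time, in the order of Lemma \ref{lem:fin}(b) with $r=1$. At each step Proposition \ref{prop:ss} applies to $A_S[\gamma^{-1}]$, and up to conjugation $Q=x_1z_+$.

By Proposition \ref{prop:38}(b), the space $H(L/\CC Q,\ad Q)$ has a basis consisting of $z_-$ and two even vectors of weight $0$. The coordinate of $z_-$ belongs to $S$. So every weight of $F$ is a strictly negative multiple of $\alpha_-$. Since $\alpha_-$ and the weight of $Q$ are linearly independent on $\ft$, we get $E_1=0$.

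By \eqref{eq:step}, $H_T(A_N)=H_T(A_S)$, where $S$ consists of all eight coordinates. By Lemma \ref{lem:ber}(a), all levels of $A_S$ are at least $6-6+6=6$. The gradation is inner, so $A_S^T=0$.

Theorem \ref{th:loc} and Proposition \ref{prop:38}(a) now give
\[
H(L,\fg_0)=\CC[\ft_Q]^{W_Q}=R/(\alpha_+\alpha_-).
\]
Part (b) follows from Lemma \ref{lem:tor}.
\end{proof}

\section{Cohomology of $E(3,6)$ and $E(5,10)$.}

For $E(5,10)$ we have $R=\CC[c_2,c_3,c_4,c_5]$, where the $c_i$ are the elementary symmetric functions of $a_1,\dots,a_5$. For $E(3,6)$ we have $R=\CC[\sigma_1,\sigma_2,\sigma_3,\nu]$, where the $\sigma_i$ are those of $a_1,a_2,a_3$, and $\nu=a_4a_5$.

\begin{Theorem}\label{th:36}
(a) $H(E(3,6),\fg_0)=R/(\sigma_1\sigma_3-\sigma_2\nu,\ \nu^2,\ \nu\sigma_3,\ \sigma_3^2)$.

(b) The Poincar\'e polynomial of $H(E(3,6))$ is
\[
1+2t^7+t^9+t^{10}+t^{11}+2t^{12}+t^{14}+t^{15}.
\]
\end{Theorem}

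\begin{Theorem}\label{th:510}
Let $L=E(5,10)$. Then $H(L)_w$ and $H(L,s\ell_5)_w$ vanish unless $w=5k$ with $k\ge-1$.

(a) $H(L,s\ell_5)_{-5}\simeq R/(c_4,c_5)$, with generator in degree $3$. The Poincar\'e polynomial of $H(L)_{-5}$ is $t^3(1+t^7)(1+t^9)$.

(b) $H(L,s\ell_5)_0=R/(c_2c_5-c_3c_4,\ c_4^2,\ c_4c_5,\ c_5^2)$. The Poincar\'e polynomial of $H(L)_0$ is
\[
1+t^{13}+t^{15}+t^{17}+t^{19}+t^{20}+t^{22}+t^{24}+t^{26}+t^{29}.
\]

(c) For $k>0$ and $p>5k+5$, the map $\rho$ identifies $H^p(L,s\ell_5)_{5k}$ with the part of degree $p+k$ of $H(\Ham,s\ell_2)_{2k}\otimes\CC[b_2,b_3]$.
\end{Theorem}

In level $0$ the two algebras can be treated together. We use the following notation.
\[
\begin{array}{c|cccccc}
 & x & y & x' & y' & \kappa & m\\ \hline
E(3,6) & \sigma_1 & \sigma_2 & \nu & \sigma_3 & a_1 & 3\\
E(5,10) & c_2 & c_3 & c_4 & c_5 & -a_1^2 & 5
\end{array}
\]
Thus $R=\CC[x,y,x',y']$, $m=\dim\fg_{-2}$, and $\kappa$ has degree $m-1$. On $\ft_Q$ we have $a_4=-a_1$ and $a_2+a_3+a_5=0$. Hence Proposition \ref{prop:510} gives
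\begin{equation}\label{eq:H0}
\Hw_0^{W_Q}=\CC[x,y,\kappa]/(\kappa^2),\qquad\rho(x')=\kappa x,\qquad\rho(y')=\kappa y .
\end{equation}

\begin{Lemma}\label{lem:kappa}
The class $\kappa$ is not in the image of $\rho$.
\end{Lemma}

\begin{proof}
Suppose that $\rho(c)=\kappa$ with $c\in H_T(A)^W_0$. In level $0$ the result of the substitution \eqref{eq:rho} does not involve $\gamma$. We may therefore put $u'=0$ and then $\gamma=0$. This shows that the restriction of $c$ to the $\ft_\fl$-equivariant cohomology of $\fl$ is $\kappa$, which is non-zero by \eqref{eq:GF} and \eqref{eq:GKF}.

Let $\fl'$ be the image of $\fl$ under the permutation $(12)(45)\in G$. It consists of vector fields in $x_2,x_5$, and its torus is $\CC(x_2\partial_2-x_5\partial_5)$. Since $c$ is $W$-invariant, its restriction to $\fl'$ is non-zero too.

On the other hand, $\fl'$ commutes with $Q$. So $X\mapsto\gamma Q+X_{\fl'}$, with $u$ restricted to the torus of $\fl'$, defines a chain map on $A[\gamma^{-1}]_T$. Its values do not involve $\gamma$, because $a_1+a_4$, $a_2$ and $a_5$ are linearly independent on $\ft$. Hence on $A_T$ it is the restriction to $\fl'$. By Proposition \ref{prop:thom}(a), $c$ is cohomologous to the polynomial $\kappa$ in $A[\gamma^{-1}]_T$. But $a_1$ vanishes on the torus of $\fl'$, so the restriction of $c$ to $\fl'$ is zero. This is a contradiction.
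\end{proof}

\begin{proof}[Proof of Theorems \ref{th:36} and \ref{th:510}]
By Lemma \ref{lem:ber}, $A_N$ has no negative levels, and $H(A_N,\fa)_0$ is one-dimensional and lies in degree $m$. So in level $0$ the map $\rho$ is bijective outside degrees $m-1$ and $m$, and Theorem \ref{th:loc} gives an exact sequence
\[
0\to H^{m-1}(L,\fa)_0\overset{\rho}{\to}(\Hw^{m-1}_0)^{W_Q}\to\CC\to H^m(L,\fa)_0\to0 .
\]
By Lemma \ref{lem:kappa} the middle map is non-zero. Therefore $\rho$ is injective in level $0$, and its image has codimension one. By \eqref{eq:H0}, the image of $R$ is $\CC[x,y]+\kappa\,(x,y)\CC[x,y]$, which already has codimension one. Hence
\[
H(L,\fa)_0=R/I,\qquad I=(x',y')^2+(q),\qquad q=xy'-yx'.
\]
Multiplication by $q$ gives an exact sequence
\[
0\to R/(x',y')\to R/(x',y')^2\to R/I\to0 .
\]
The map of minimal free resolutions lifting the first arrow can be chosen with entries in the ideal $(x,y)$. Its cone is then a minimal resolution of $R/I$. So $\Tor_0=\CC$, and the other non-zero spaces $\Tor_p^R(R/I,\CC)$ have bases with the same internal degrees as the following elements:
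\[
p=1:\ \ q,\ x'^2,\ x'y',\ y'^2;\qquad p=2:\ \ qx',\ qy',\ x'^2y',\ x'y'^2;\qquad p=3:\ \ qx'y'.
\]
The degrees of $x',y',q$ are $4,6,8$ for $E(3,6)$ and $8,10,14$ for $E(5,10)$. Lemma \ref{lem:tor} now yields Theorem \ref{th:36} and Theorem \ref{th:510}(b).

Let now $L=E(5,10)$. Invariance under the center of $SL_5$ forces the level to be divisible by $5$. In negative levels $\rho$ is bijective. By Proposition \ref{prop:510} and \eqref{eq:GKF}, the only non-zero negative level is $\gamma\omega\,\CC[b_2,b_3]$. It is annihilated by $\kappa$, hence by $c_4$ and $c_5$. Together with Lemma \ref{lem:tor} this proves (a).

Finally, the basic subcomplex of $A_N$ involves no coordinates of $\fg_0$. Its monomials are obtained from the element $\beta$ of Lemma \ref{lem:ber}, which has degree $5$ and level $0$, by operations that raise the level at least as much as the degree. So $H^p(A_N,\fa)_w=0$ for $p>w+5$. Part (c) follows from Theorem \ref{th:loc} and Proposition \ref{prop:510}.
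\end{proof}

\begin{remark}
If $H(L)_w=0$, then $H_T(A)_w=0$. So by part (c), $H(E(5,10))_{5k}\neq0$ whenever $H(\Ham,s\ell_2)_{2k}\ne0$. For example, the exotic class of level $8$ found in \cite{GKF} gives $H(E(5,10))_{20}\ne0$.
\end{remark}

\begin{remark}
The space $H^7(E(3,6))$ is identified, by transgression, with the space of relations of degree $8$ in Theorem \ref{th:36}(a). Let $p_i$ and $p_i'$ be the elementary symmetric functions of $a_1^2,a_2^2,a_3^2$ and of $a_4^2,a_5^2$, respectively. Then
\[
p_2'=\nu^2,\qquad p_2'-p_2+\tfrac14(p_1-p_1')^2=2(\nu^2+\sigma_1\sigma_3-\sigma_2\nu),
\]
so these two polynomials form a basis of that space. With $p_i$ and $p_i'$ read as tangent and normal Pontryagin classes, the second is $48$ times the anomaly polynomial of one five-brane \cite{W}. The first is, up to a factor, the additional term for several coinciding five-branes \cite{HMM}.
\end{remark}

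\begin{remark}
The theorems give a cohomological obstruction to the embedding discussed in \cite{KR}. Suppose that a continuous embedding of $E(3,8)$ in $E(5,10)$ took the Cartan subalgebra of $\fg_0$ into that of $s\ell_5$. Then $\CC[\ft]/(\alpha_+\alpha_-)$ would be a quotient of $\CC[\ft]\otimes_RH(E(5,10),s\ell_5)_0$. This is impossible, since the Krull dimensions are $3$ and $2$.
\end{remark}

\section{Cohomology of $E(4,4)$.}

Here $R=\CC[c_1,\bar c_2,\bar c_3,\bar c_4]$, where $c_1=\sum a_i$ and the $\bar c_i$ are the elementary symmetric functions of the $a_i-c_1/4$. Put
\[
f=\bar c_4-\tfrac14c_1\bar c_3,\qquad J=(c_1^2,f).
\]
On $\ft_Q$ write $a_1=\varepsilon$ and $a_i=\varepsilon/3+a_i'$ for $i\geq2$, so that $\sum a_i'=0$. Let $b_2,b_3$ now denote the elementary symmetric functions of the $a_i'$. Modulo $\varepsilon^2$ we have
\[
c_1=2\varepsilon,\qquad\bar c_2=b_2,\qquad\bar c_3=b_3+\tfrac13\varepsilon b_2,\qquad\bar c_4=\tfrac12\varepsilon b_3 .
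\]
By Proposition \ref{prop:44} it follows that
\begin{equation}\label{eq:RJ}
\Hw^{W_Q}=R/J .
\end{equation}
The new feature of this case is that $\fg_0$ has an odd part, so that $Z=H(\fg_0,g\ell_4)$ is infinite-dimensional.

\begin{Lemma}\label{lem:Z}
$Z$ is a polynomial ring $\CC[c_1,\bar c_2,\Delta]$ with $\deg\Delta=4$. In it $\bar c_3=0$ and $f=c_1^2\Delta$.
\end{Lemma}

\begin{proof}
The relative complex has zero differential. So $Z$ is the ring of $SL_4$-invariant polynomials on the space of forms $\lambda=\sum m_{ij}x_idx_j$, and $R$ acts by pullback along $\lambda\mapsto\frac12[\lambda,\lambda]$. A generic $\lambda$ has non-degenerate symmetric part, and its skew part is a semisimple element of the corresponding orthogonal Lie algebra. Hence it is conjugate to
\[
\tfrac12(s_1+k_1)x_1dx_2+\tfrac12(s_1-k_1)x_2dx_1+\tfrac12(s_2+k_2)x_3dx_4+\tfrac12(s_2-k_2)x_4dx_3 .
\]
An invariant is thus determined by its restriction to this subspace. Suitable elements of $SL_4$ change the sign of either $s_i$, multiply $(s_1,k_1)$ and $(s_2,k_2)$ by inverse scalars, or interchange these two pairs. So the restriction is a polynomial in $k_1k_2$, $s_1^2k_2^2+s_2^2k_1^2$ and $s_1^2s_2^2$.

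The field $\frac12[\lambda,\lambda]=v(\lambda\wedge d\lambda)$ has eigenvalues $\frac12(k_1k_2\pm s_1k_2)$ and $\frac12(k_1k_2\pm s_2k_1)$. Therefore
\[
c_1=2k_1k_2,\qquad\bar c_2=-\tfrac14(s_1^2k_2^2+s_2^2k_1^2),\qquad\bar c_3=0,\qquad\bar c_4=c_1^2\Delta,
\]
where $\Delta=s_1^2s_2^2/64$. This $\Delta$ is an invariant, being a multiple of the determinant of the symmetric part of $\lambda$.
\end{proof}

Let $r:H(E(4,4),g\ell_4)\to Z$ be the restriction to $\fg_0$.

\begin{Theorem}\label{th:44}
(a) The map $(\rho,r)$ identifies $H(E(4,4),g\ell_4)$ with the subring of $(R/J)\times Z$ spanned by the image of $R$ and by $0\times c_1^2Z$.

(b) The Poincar\'e series of $H(E(4,4))$ is
\[
1+\frac{t^9+t^{12}+t^{15}+t^{16}}{1-t^4}.
\]
\end{Theorem}

\begin{proof}
(a) Put $H=H(E(4,4),g\ell_4)$. By Lemma \ref{lem:ber}, $H(A_N,\fa)=Z\beta$ with $\deg\beta=4$. This space and \eqref{eq:RJ} lie in even degrees, so Theorem \ref{th:loc} gives an exact sequence of $R$-modules
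\begin{equation}\label{eq:44}
0\to Z\beta\to H\overset{\rho}{\to}R/J\to0 .
\end{equation}
The class $c_1^2$ lies in $\Ker\rho$, and $r(c_1^2)\ne0$. After rescaling $\beta$ we may therefore assume that $\beta=c_1^2$ in $H$. For every $z\in Z$, some $c_1^nz$ comes from $R$. Since $r$ is $R$-linear and $Z$ is a domain, it follows that $r(z\beta)=c_1^2z$. This proves (a). It also shows that $f=\Delta\beta$ in $H$.

(b) We compute $\Tor^R(\,\cdot\,,\CC)$ by the Koszul complex with generators $\theta_1,\theta_3,\theta_5,\theta_7$, indexed by their degrees, which are mapped to $c_1,\bar c_2,\bar c_3,f$. The first two of these elements form a regular sequence on $Z$, and the last two act by zero on the quotient. Hence
\[
\Tor^R(Z\beta,\CC)=\Lambda[\theta_5,\theta_7]\otimes\CC[\Delta]\beta .
\]
The space $\Tor^R(R/J,\CC)$ has a basis in degrees $0,3,7,10$. The connecting homomorphism of \eqref{eq:44} is induced by the map $J\to Z\beta$. It sends the classes of degrees $3$ and $7$ to $\beta$ and $\Delta\beta$. The class of degree $10$ corresponds to the cycle $\theta_7\otimes c_1^2-\theta_1\otimes c_1f$ in the Koszul complex of $J$, and it is sent to $\theta_7\beta$.

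These three images are linearly independent. So $\Tor^R(H,\CC)$ has Poincar\'e series
\[
1+\frac{t^4(1+t^5)(1+t^7)}{1-t^4}-t^4-t^8-t^{11},
\]
which is the series stated. Since $\Tor_p^R(H,\CC)=0$ for $p\ge3$, Lemma \ref{lem:tor} completes the proof.
\end{proof}

\end{document}
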